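\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\nn}{\mathfrak n}
\newcommand{\tG}{\tilde G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}
\title{Prescribed Hodge numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that in characteristic $p$ the Hodge numbers of a given weight $w$ below the dimension
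can be prescribed arbitrarily, provided that $h^{m,m}\ge1$ when $w=2m$. This solves the
construction problem in odd weight, and in every weight for varieties that lift to
characteristic zero. We also solve it in weight two, where $h^{1,1}=0$ turns out to be possible.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$
and let $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$. For $0<w<n$ we call $(h^{0,w},\dots,h^{w,0})$ the
{\em Hodge vector of weight $w$} of $X$. If $k=\C$, this vector is symmetric, and for $w=2m$ its
central entry $h^{m,m}$ is positive. The {\em construction problem} in weight $w$ (cf.
\cite{Si}) asks which vectors occur. Over $\C$, Schreieder \cite{Sc} has realized all symmetric
vectors of odd weight, all those of weight two with $h^{1,1}\ge 1$, and all those of weight $2m$
with $h^{m,m}\ge m\lfloor (m+3)/2\rfloor+\lfloor m/2\rfloor^2$.

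In characteristic $p$ the symmetry fails, as Serre \cite{Se} discovered. Van Dobben de Bruyn
\cite{vD} has shown that, apart from $h^{0,0}=1$, the only universal linear relations come from
Serre duality. He and Paulsen \cite{vDP} have then realized all Hodge diamonds compatible with
these relations modulo any integer. It is also known that Hodge numbers can jump under
specialization (see \cite{BMS}, \S2, and \cite{Ko}). These results do not tell which values
actually occur, and we know of no exact realization theorem for asymmetric vectors of weight
$w\ge2$.

Here we prove such a theorem. For every $p$ and every $n>w$, {\em any vector of non-negative
integers, with positive central entry if $w$ is even, is the Hodge vector of weight $w$ of a
smooth projective $n$-fold that lifts to the Witt vectors}. The condition on the central entry is
necessary for varieties that lift to characteristic zero. More generally, by passing to a finite
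cover one can add any non-negative vector to the Hodge vector of a given variety, without changing
the Hodge numbers of lower weight (see \S3).

The varieties are free quotients by finite group schemes $A\rtimes T$. The commutative $p$-group
$A$ creates a large amount of cohomology, and $T$, of order prime to $p$, is chosen so that a
single class of positive degree $\le w$ is invariant. The type of that class is at our disposal.

A non-commutative variant gives varieties with $H^1(X,\Omega_X^1)=0$, of which we know no earlier
example. As a consequence, {\em a triple $(h^{0,2},h^{1,1},h^{2,0})$ occurs in a given dimension
$n\ge3$ if and only if $h^{1,1}\ge1$ or $h^{0,2}h^{2,0}\ge1$} (see \S4). The only vectors that we
leave undecided have even weight $\ge4$ and central entry zero. They cannot occur on liftable
varieties.

The passage from group schemes to varieties goes back to Godeaux and Serre \cite{Se}, and over the
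Witt vectors to Raynaud \cite{Ra2}. The version in \S2 combines the weak Lefschetz argument of
Antieau, Bhatt and Mathew \cite{ABM} with finite covers of the kind used by Kresch and Vistoli
\cite{KV}. Characters of finite groups are used to select Hodge types in \cite{Sc} and \cite{Pe},
and the count of weights in \S3 is modelled on one of Quillen (\cite{Qu}, \S11).
\bigskip

\paragraph{\bf Notation:} From now on $k$ is algebraically closed of characteristic $p>0$, $W$ is
its ring of Witt vectors and $K$ is the fraction field of $W$. The letter $R$ stands for either $k$
or $W$. Smooth projective $R$-schemes are assumed to have geometrically connected fibres. We write
$X_k$ for the special fibre and, if $R=W$, $X_K$ for the generic fibre. A variety {\em lifts to
characteristic zero} if it is the special fibre of a smooth projective scheme over a discrete
valuation ring of mixed characteristic. The cotangent complex is denoted by $\LL$, and exterior
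powers of complexes are derived.

\section{Hodge cohomology of quotients}
This section collects what we need about quotient stacks from \cite{To} and \cite{ABM}, and
explains how to replace such a stack by a smooth projective scheme.

Let $G$ be an affine group scheme of finite type over a field, acting on a local complete
intersection scheme $Z$. We write $H^{i,j}([Z/G]):=H^j([Z/G],\wedge^i\LL)$, and we call $i+j$ the
{\em total degree}. By syntomic descent (\cite{ABM}, \S2) one has:
\begin{equation}\label{descent}
R\Gamma([Z/G],\wedge^i\LL)=\operatorname{Tot}R\Gamma(Z\times G^\bullet,\wedge^i\LL).
\end{equation}
If $[Z/G]$ is a smooth variety, these are its usual Hodge cohomology groups. If $Z$ is smooth and
projective and the action is trivial, then \eqref{descent} gives the K\"unneth formula:
\begin{equation}\label{kunneth}
H^{*,*}([Z/G])=H^{*,*}(Z)\otimes H^{*,*}(BG).
\end{equation}

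The {\em co-Lie complex} $\ell_G$ is the restriction of $\LL_G$ to the identity, with $G$ acting
by conjugation. Its cohomology consists of $\omega_G=\Lie(G)^*$ in degree $0$ and of a
representation $\nn_G$ in degree $-1$. By Theorem 3.1 of \cite{To} one has
$H^{i,j}(BG)=H^{j-i}(G,\Sym^i\ell_G)$. The triangle $\nn_G[1]\to\ell_G\to\omega_G$ induces a
filtration of $\Sym^i\ell_G$ with graded pieces $\wedge^{i-b}\nn_G\otimes\Sym^b\omega_G[i-b]$.
Hence for each $i$ there is a first quadrant spectral sequence:
\begin{equation}\label{ss}
E_2^{c,b}=H^c\big(G,\wedge^{i-b}\nn_G\otimes\Sym^b\omega_G\big)\Longrightarrow H^{i,b+c}(BG).
\end{equation}
In particular, for a finite group scheme in characteristic zero only $H^{0,0}(BG)$ is nonzero.

The usual Godeaux--Serre construction introduces a new hyperplane class. The next statement avoids
this.

\begin{prop}\label{approx}
Let $Z$ be a smooth projective $R$-scheme of relative dimension $n\ge1$. Let $G$ be a finite flat
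group scheme over $R$ acting on $Z$, and assume that $Z$ has an ample $G$-linearized line bundle.
Then there are a smooth projective $R$-scheme $X$ of relative dimension $n$ and a morphism
$X\to[Z/G]$ that induces on each fibre over $\Spec R$ an isomorphism on $H^{i,j}$ for $i+j<n$. If
the action is trivial, the induced map $X\to Z$ is finite and surjective.
\end{prop}
\begin{proof}
Let $L$ be the given line bundle. By Serre vanishing and duality, after replacing $L$ by a power we
may assume that it is very ample and that on each fibre:
\begin{equation}\label{vanishing}
H^j(Z,\Omega^i_Z\otimes L^{-t})=0\quad\text{for all } i,\ \ j<n,\ \ t\ge1.
\end{equation}

We first construct $X$. Let $V_0$ be the sum of the regular and the trivial representation of $G$,
so that $G\to PGL(V_0)$ is a closed immersion. Set $V:=\Hom(R^M,V_0)$, where
$M=\operatorname{rk}V_0+n$, and $r:=\operatorname{rk}V$. Consider the graded ring
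$$S:=\Big(\bigoplus_{t\ge0}H^0(Z,L^t)\Big)\otimes\Sym V^*,$$
with $V^*$ in degree one. The scheme $J:=\Proj S$ is the disjoint union of the closed subscheme
$\Proj\Sym V^*$ and of the total space $P$ of the vector bundle $L\otimes V$ on $Z$.

Let $P^0\subset P$ be the open set of surjective homomorphisms. An element of $G$ that fixes a
point of $P^0$ acts on $V_0$ as a scalar, so the action on $P^0$ is free. The matrices that are not
surjective have codimension $n+1$, hence the special fibre of $J\setminus P^0$ has dimension
$\le r-1$.

The quotient $Q:=J/G=\Proj S^G$ is projective over $R$. The set $P^0$ is a $G$-torsor over an open
subscheme $Q^0\subset Q$ (\cite{SGA}, Exp.~V, Th\'eor\`eme 4.1). Since $P^0$ is smooth over $R$ and
$P^0\to Q^0$ is faithfully flat, $Q^0$ is smooth over $R$, of relative dimension $n+r$. Embed $Q$
in a projective space by means of $S^G_e$, for a suitable $e>0$. The intersection of $r$ general
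hyperplanes over $k$ misses the special fibre of $Q\setminus Q^0$, and by Bertini's theorem it is
transversal to $Q^0_k$. Lift these hyperplanes to $F_1,\dots,F_r\in S^G_e$ and let $X\subset Q$ be
their common zero scheme. Since $X$ is proper over $R$, it is contained in $Q^0$ and it is smooth of
relative dimension $n$.

The zero scheme $Y\subset J$ of the $F_s$ is contained in $P^0$ and is a $G$-torsor over $X$. The
equivariant projection $\pi\colon Y\to Z$ is proper and affine, hence finite, and it is surjective
for reasons of dimension. It induces the morphism $X=[Y/G]\to[Z/G]$.

To compare cohomology we restrict to a fibre, so we work over a field. Let $f_s\in\Sym^eV^*$ be the
restriction of $F_s$ to $\Proj\Sym V^*$. The $f_s$ have no common zero, hence they form a regular
sequence. Thus $Y$ is a complete intersection in $P$, and $\pi_*\OO_Y$ has a finite filtration with
graded pieces
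$$\big(\Sym V^*/(f_1,\dots,f_r)\big)_t\otimes L^{-t},\qquad t\ge0,$$
whose first step is $\OO_Z$. Moreover $\LL_{Y/Z}$ is the complex
$\pi^*(L^{-e})^{\oplus r}\to V^*\otimes\pi^*L^{-1}$ in degrees $-1$ and $0$. So for $b\ge1$ the
complex $\wedge^b\LL_{Y/Z}$ has terms in degrees $-b,\dots,0$ that are sums of negative powers of
$\pi^*L$.

Now $\wedge^i\LL_Y$ is filtered with graded pieces $\pi^*\Omega_Z^{i-b}\otimes\wedge^b\LL_{Y/Z}$.
Therefore the cone of $\Omega^i_Z\to\pi_*\wedge^i\LL_Y$ is an iterated extension of complexes
$\Omega^a_Z\otimes L^{-t}[c]$ with $t\ge1$ and $0\le c\le i$. By \eqref{vanishing}, the cone $C_i$ of
$$R\Gamma(Z,\Omega^i_Z)\to R\Gamma(Y,\wedge^i\LL_Y)$$
has cohomology only in degrees $\ge n-i$.

The cone of the corresponding map for $Z\times G^s$ and $Y\times G^s$ is
$$\bigoplus_{a+b=i}C_a\otimes R\Gamma(G^s,\wedge^b\LL).$$
Since $G^s$ is a local complete intersection, the second factor lies in degrees $\ge-b$. So this
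cone also lies in degrees $\ge n-i$, and totalization preserves the bound. By \eqref{descent},
$H^{i,j}([Z/G])\to H^{i,j}(X)$ is an isomorphism for $j<n-i$. The case $i=j=0$ shows that the
fibres of $X$ are geometrically connected.
\end{proof}

\section{Construction of the varieties}
In this section we solve the construction problem for liftable varieties. By Proposition
\ref{approx} and \eqref{kunneth}, the main task is to find, for each $0\le i\le w$, a finite flat
group scheme over $W$ whose special fibre has as first cohomology a single class of type $(i,w-i)$.

Fix $w\ge1$, set $q:=p^w$ and let $\chi\colon\F_q^*\to W^*$ be the Teichm\"uller character. We use
Raynaud's description of $\F_q$-vector space schemes (\cite{Ra1}, Th\'eor\`eme 1.4.1 and \S1.5).
There is an element $\varpi\in W$, equal to $p$ times a unit, with the following property. Given
$\gamma_s,\delta_s\in W$ with $\gamma_s\delta_s=\varpi$, for $s\in\Z/w$, there is a finite flat
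$\F_q$-vector space scheme $A$ over $W$ whose Hopf algebra and dual Hopf algebra are:
\begin{equation}\label{raynaud}
\OO(A)=W[x_s]/(x_{s-1}^p-\delta_sx_s),\qquad \OO(A)^*=W[y_s]/(y_{s-1}^p-\gamma_sy_s).
\end{equation}
The $x_s$ and the $y_s$ generate the augmentation ideals. Multiplication by $\lambda\in\F_q^*$
pulls $x_s$ back to $\chi(\lambda)^{p^s}x_s$ and pushes $y_s$ forward to
$\chi(\lambda)^{p^s}y_s$.

Choose a subset $I\subset\Z/w$ with $i$ elements, and take
$$(\gamma_s,\delta_s)=(1,\varpi)\ \text{ for } s\in I,\qquad
(\gamma_s,\delta_s)=(\varpi,1)\ \text{ for } s\notin I.$$
Let $T\subset\F_q^*$ be the subgroup of order $N:=1+p+\dots+p^{w-1}$, and set
$$G_{i,w}:=A\rtimes T.$$
For instance $G_{0,1}$ and $G_{1,1}$ are isomorphic to $\Z/p$ and $\mu_p$.

\begin{prop}\label{block}
Let $G$ be the special fibre of $G_{i,w}$. In total degree $\le w$ the only nonzero Hodge
cohomology groups of $BG$ are $H^{0,0}$ and $H^{i,w-i}$, and both have dimension $1$.
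\end{prop}
\begin{proof}
We work over $k$ and write $A$ for the special fibre. We say that a vector has {\em exponent}
$u\in\Z/N$ if pull-back by $\lambda\in T$ multiplies it by $\lambda^u$.

By \eqref{raynaud}, the co-Lie complex of $A$ is the sum over $s$ of the complexes
$$k\cdot[x_{s-1}^p-\delta_sx_s]\xrightarrow{\ -\delta_s\ }k\cdot dx_s.$$
Hence both $\nn_G$ and $\omega_G$ have a basis of vectors of exponents $p^s$, $s\in I$. The group
$A$ acts trivially on them, since it is commutative.

Next we compute $H^*(A,k)=\Ext^*_{\OO(A)^*}(k,k)$. If $I=\Z/w$, then $\OO(A)^*$ is an \'etale
algebra and there is no cohomology in positive degree. Otherwise, for $s\notin I$ let $s+d_s$,
with $1\le d_s\le w$, be the next index not in $I$. Eliminating the $y_s$ with $s\in I$, we get:
$$\OO(A)^*=\bigotimes_{s\notin I}k[y_s]/(y_s^{p^{d_s}}).$$
The standard periodic resolution shows that the factor of index $s$ contributes one class in each
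degree. The class of degree $2t$ has exponent $tp^{s+d_s}$ and the class of degree $2t+1$ has
exponent $p^s+tp^{s+d_s}$. The map $s\mapsto s+d_s$ permutes the complement of $I$. Therefore, as a
graded representation of $T$, $H^*(A,k)$ is the tensor product of an exterior algebra on generators
of degree $1$ and a polynomial algebra on generators of degree $2$. Each of the two sets of
generators has exponents $p^s$, $s\notin I$.

The order of $T$ is prime to $p$. So the sum of the $E_2$-terms of all the spectral sequences
\eqref{ss} is the space of $T$-invariants of
$$H^*(A,k)\otimes\wedge^*\nn_G\otimes\Sym^*\omega_G\ \cong\
\wedge(e_0,\dots,e_{w-1})\otimes k[g_0,\dots,g_{w-1}].$$
Here $e_s$ and $g_s$ have exponent $p^s$. Their types are $(1,0)$ and $(1,1)$ if $s\in I$, and
$(0,1)$ and $(0,2)$ if $s\notin I$.

Consider a non-constant invariant monomial $\prod e_s^{\epsilon_s}g_s^{m_s}$ and set
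$n_s:=\epsilon_s+m_s$, so that $N$ divides $\sum n_sp^s$. We claim that $\sum n_s\ge w$, with
equality only if all $n_s$ are equal to $1$. If some $n_s$ is $\ge p$, subtract $p$ from it and add
$1$ to $n_{s+1}$, indices being taken modulo $w$. Since $p^w\equiv1$ modulo $N$, this preserves the
divisibility. It lowers $\sum n_s$ strictly and leaves it positive. After finitely many steps the
$n_s$ are the digits in base $p$ of a multiple $cN$, with $1\le c\le p-1$. Then they are all equal
to $c$ and their sum is $cw$. The claim follows.

The total degree of the monomial is $\sum n_s+\sum m_s$. Hence the only invariant monomials of
total degree $\le w$ are $1$ and $e_0\cdots e_{w-1}$, and the latter has type $(i,w-i)$. Both lie
in the row $b=0$ of \eqref{ss}, so they support no differential. They receive none, because there
is no term with $b>0$ in total degree $<w$.
\end{proof}

\begin{thm}\label{main}
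Let $Z$ be a smooth projective $R$-scheme of relative dimension $n$, let $0<w<n$ and let
$a_0,\dots,a_w$ be non-negative integers. Then there are a smooth projective $R$-scheme $X$ and a
finite surjective morphism $X\to Z$ such that:
\begin{enumerate}
\item $h^{i,j}(X_k)=h^{i,j}(Z_k)$ for $i+j<w$;
\item $h^{i,w-i}(X_k)=h^{i,w-i}(Z_k)+a_i$ for $0\le i\le w$;
\item if $R=W$, then $h^{i,j}(X_K)=h^{i,j}(Z_K)$ for $i+j<n$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $X$ satisfies the same assumptions as $Z$, by induction on $\sum a_i$ we may assume that one
$a_i$ is equal to $1$ and the others vanish. Let $G$ be the base change of $G_{i,w}$ to $R$, acting
trivially on $Z$, and take $X$ as in Proposition \ref{approx}. By \eqref{kunneth}, in total degree
$<n$ we have:
\begin{equation}\label{product}
H^{*,*}(X_k)\cong H^{*,*}(Z_k)\otimes H^{*,*}(BG_k).
\end{equation}
So (1) and (2) follow from Proposition \ref{block}. The same formula holds over $K$, where $BG_K$
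has no cohomology in positive degree. This gives (3).
\end{proof}

\begin{cor}\label{liftable}
Let $0<w<n$ and let $a=(a_0,\dots,a_w)$ be a vector of non-negative integers. The following are
equivalent:
\begin{enumerate}
\item $a$ is the Hodge vector of weight $w$ of a smooth projective $n$-fold over $k$ that lifts to
characteristic zero;
\item $a$ is the Hodge vector of weight $w$ of the special fibre of a smooth projective $W$-scheme
of relative dimension $n$;
\item $w$ is odd, or $w=2m$ and $a_m\ge1$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (2) implies (1). In characteristic zero the $m$-th power of an ample class is nonzero in
$H^{m,m}$, so (1) implies (3) by semicontinuity. If (3) holds, we obtain (2) from Theorem
\ref{main} with $Z=\pp^n_W$.
\end{proof}

The assumption $w<n$ is needed, since for $w=n$ the Hodge vector is symmetric by Serre duality.

Theorem \ref{main} also shows that, for large $p$, semicontinuity is the only restriction on the
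jumps of a Hodge vector.

\begin{cor}
Let $b$ be the Hodge vector of weight $w$ of a smooth complex projective variety of dimension
$n>w>0$. There is an integer $p_0$ with the following property. If $p>p_0$ and $a$ is any integral
vector with $a_i\ge b_i$ for all $i$, then there is a smooth projective $W$-scheme $X$ of relative
dimension $n$ such that $X_K$ has Hodge vector $b$ and $X_k$ has Hodge vector $a$.
\end{cor}
\begin{proof}
Spread the variety out over a smooth $\Z$-algebra $B\subset\C$, in such a way that all the fibres
are smooth and have the same Hodge numbers. For $p$ large $B$ has a $k$-point, which lifts to a
$W$-point by smoothness. We get a $W$-scheme $Z$ both of whose fibres have Hodge vector $b$, and we
apply Theorem \ref{main} to $Z$ and $a-b$.
\end{proof}

Finally, all the weights below the dimension can be prescribed at once, as long as the numbers grow
fast enough with the weight.

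\begin{cor}
Given $p$ and $n\ge2$, there is a function $\beta\colon\mathbb N\to\mathbb N$ with the following
property. Let $(a^{i,j})_{i+j<n}$ be non-negative integers with $a^{0,0}=1$, and let $M_w$ be the
maximum of the $a^{i,j}$ with $i+j<w$. If $a^{i,j}\ge\beta(M_{i+j})$ for $0<i+j<n$, then there is a
smooth projective $W$-scheme $X$ of relative dimension $n$ with $h^{i,j}(X_k)=a^{i,j}$ for all
$i+j<n$.
\end{cor}
\begin{proof}
Start with $\pp^n_W$ and apply Theorem \ref{main} for $w=1,\dots,n-1$ in turn, using one fixed
group $G_{i,w}$ for each pair $(i,w)$. Before step $w$ each group has been used at most $M_w$
times. By \eqref{product}, the Hodge numbers of weight $w$ obtained up to that point are bounded in
terms of $p$, $n$ and $M_w$. If $\beta(M_w)$ exceeds this bound, step $w$ raises them to the
required values, and the later steps do not change them.
\end{proof}

\section{The case of weight two}
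In this section we drop the liftability assumption and determine all the Hodge vectors of weight
two.

The necessary condition comes from the following consequence of the inequality between the Newton
and Hodge polygons, which holds with no assumption on torsion (\cite{BO}, Theorem 8.39).

\begin{thm}\label{katz}
Let $X$ be a smooth projective variety over $k$. If $h^{i,d-i}(X)=0$ for all $i\le s$, then all the
slopes of Frobenius on $H^d_{\rm cris}(X/W)\otimes K$ are $\ge s+1$.
\end{thm}

\begin{cor}\label{necessary}
Let $X$ be a smooth projective $n$-fold over $k$ and let $0\le m\le n$. Then $h^{i,2m-i}(X)\ne0$
for some $i\le m$, and also for some $i\ge m$.
\end{cor}
\begin{proof}
Let $\xi$ be the crystalline class of an ample line bundle. Since $\xi^n\neq0$, the class $\xi^m$
is nonzero in $H^{2m}_{\rm cris}(X/W)\otimes K$, and Frobenius multiplies it by $p^m$. So the first
statement follows from Theorem \ref{katz}. The second follows from the first, applied to $n-m$, by
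Serre duality.
\end{proof}

\begin{thm}\label{two}
Let $n\ge3$. A triple $(a_0,a_1,a_2)$ of non-negative integers is the Hodge vector of weight two of
a smooth projective $n$-fold over $k$ if and only if $a_1\ge1$ or $a_0a_2\ge1$.
\end{thm}
\begin{proof}
The condition is necessary by Corollary \ref{necessary}, and the triples with $a_1\ge1$ occur by
Corollary \ref{liftable}. By Theorem \ref{main}, it remains to find an $n$-fold with Hodge vector
$(1,0,1)$.

The self-duality of $\alpha_p$ is the bilinear pairing
$$\langle\ ,\ \rangle\colon\alpha_p\times\alpha_p\to\Gm,\qquad
\langle x,y\rangle=\sum_{s=0}^{p-1}\frac{(xy)^s}{s!}.$$
Let $H$ be the scheme $\Gm\times\alpha_p\times\alpha_p$ with the group law:
$$(\lambda,x,y)(\lambda',x',y')=(\lambda\lambda'\langle x,y'\rangle,\ x+x',\ y+y').$$
Choose a prime $l>p+1$ and let $T:=\mu_l$ act on $H$ by $t(\lambda,x,y)=(\lambda,tx,t^{-1}y)$. Set
$\tG:=H\rtimes T$. The subgroup $\Gm$ is central and $G:=\tG/\Gm$ is finite. As in \S3, we speak of
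exponents for the action of $T$; they now lie in $\Z/l$.

We compute the cohomology of $B\tG$ in total degree two by means of \eqref{ss}. Since
$\tG\to G$ is smooth, we have $\nn_{\tG}=\nn_G$. This space is spanned by the classes of $x^p$ and
$y^p$, of exponents $\pm p$, and $H$ acts trivially on it. The groups $\Gm$ and $T$ are linearly
reductive, so for every representation $U$ on which $H$ acts trivially:
$$H^c(\tG,U)=\big(H^c(\alpha_p\times\alpha_p,k)\otimes U\big)^T.$$
The dual Hopf algebra of $\alpha_p$ is $k[z]/(z^p)$. Hence, by the periodic resolution,
$H^1(\alpha_p\times\alpha_p,k)$ has a basis with exponents $1,-1$ and
$H^2(\alpha_p\times\alpha_p,k)$ has a basis with exponents $p,0,-p$. It follows that
$$H^{0,2}(B\tG)=H^2(\tG,k)\quad\text{and}\quad H^{2,0}(B\tG)=H^0(\tG,\wedge^2\nn_{\tG})$$
have dimension $1$. For the remaining group there is an exact sequence:
$$H^1(\tG,\nn_{\tG})\to H^{1,1}(B\tG)\to H^0(\tG,\omega_{\tG}).$$
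The first term vanishes, because none of the numbers $\pm1\pm p$ is divisible by $l$. An element of
the last term is an invariant linear form on $\Lie(\tG)$. It vanishes on $\partial_x$ and
$\partial_y$, since it is $T$-invariant, and it vanishes on all brackets. The commutator of
$(1,x,0)$ and $(1,0,y)$ is $\langle x,y\rangle=1+xy+\cdots$, so $[\partial_x,\partial_y]$ spans
$\Lie(\Gm)$. Thus the form is zero, and $H^{1,1}(B\tG)=0$.

Now let $E$ be a representation of $\tG$, of dimension $d+1$ with $d\ge n$, on which each
$\lambda\in\Gm$ acts as multiplication by $\lambda$. One can take a sum of copies of the
corresponding eigenspace of the regular representation. The group $G$ acts on the space
$Z\cong\pp^d$ of lines in $E$, and $[Z/G]=[(E\setminus\{0\})/\tG]$.

We compare this stack with $B\tG$. The $i$-th exterior power of its cotangent complex is filtered,
and the graded pieces are the pull-backs of $\wedge^{i-b}\LL_{B\tG}\otimes\wedge^bE^*$. The
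complexes $\wedge^a\LL_{B\tG}$ lie in degrees $\ge0$, and $\Gm$ acts trivially on their cohomology.
The cohomology of the structure sheaf of $E\setminus\{0\}$ is $\Sym E^*$ in degree $0$ and vanishes
in degrees $1,\dots,d-1$. The functor $R\Gamma(B\tG,-)$ kills every representation on which $\Gm$
acts by a nontrivial character, and the $\Gm$-invariants of
$\bigoplus_b\wedge^bE^*\otimes\Sym E^*$ are the constants. Therefore:
$$H^{i,j}([Z/G])\cong H^{i,j}(B\tG)\quad\text{for } j<d.$$

The anticanonical bundle of $Z$ is ample and $G$-linearized. So Proposition \ref{approx} gives a
smooth projective $d$-fold with Hodge vector $(1,0,1)$ in weight two. Passing to a smooth
hypersurface section of sufficiently high degree does not change the Hodge numbers of weight
smaller than the dimension of the section (see \cite{vDP}). After $d-n$ such steps we obtain the
required $n$-fold.
\end{proof}

\begin{rem}
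For $w=2m\ge4$, Corollaries \ref{liftable} and \ref{necessary} decide all vectors except those with
$a_m=0$ and with a nonzero entry on each side of the centre. We do not know whether all of these
occur. By Theorem \ref{main} it would be enough to realize the ones that have a single $1$ on each
side and are zero elsewhere.
\end{rem}

\end{document}
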